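# All functional equations of the Herglotz function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radchenko and Zagier attached a functional equation of the Herglotz function to each Hecke operator. We prove that the equations attached to primes, together with the two-term and three-term equations, generate all relations. The theorem allows arbitrary positive algebraic arguments, polynomial relations involving derivatives, and all higher Herglotz functions simultaneously. The coefficients may be any functions with countably many singularities. We also give a finite test for a functional equation. Finally, we show that quadratic units of even trace are the only irrational points at which functional equations can reduce Herglotz's integral to Kronecker limits.

## 1. Introduction

Let $\psi=\Gamma'/\Gamma$. For $x\in\mathbb C\setminus(-\infty,0]$, the Herglotz function and its higher analogues are
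$$F(x)=F_2(x)=\sum_{n\ge1}\frac{\psi(nx)-\log nx}{n},\qquad F_k(x)=\sum_{n\ge1}\frac{\psi(nx)}{n^{k-1}}\quad(k\ge3).$$
Let $H_n$ be the set of integer matrices $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $n$ with $0\le c<a$ and $0\le b<d$. Put $\lambda_k(p)=p^{k/2}+p^{1-k/2}$.

### Known results

Each of
$$F(x)+F(1/x),\qquad F(x)-F(x+1)-F\Big(\frac x{x+1}\Big),\qquad \sum_{\gamma\in H_n}F(\gamma x)-\sigma_1(n)F(x)\tag{1}$$
is a polynomial in rational functions and their logarithms and dilogarithms. The first two equations are due to Zagier [Z]. The third is the Hecke equation of Radchenko and Zagier [RZ, Theorem 2].

Vlasenko and Zagier [VZ] found the two- and three-term equations for $F_k$. Choie and Kumar [CK, Theorem 6.2] proved the Hecke equations for the Eisenstein period functions. Up to normalization and rational terms, these include $F_k^{(k-1)}$ for $k\ge3$. Equations for other variants of $F$, which we do not treat, appear in [DGK, DSS] and most recently in [BM1, BM2]. All these works construct equations. To my knowledge no converse was known, even for linear relations among the $F(\gamma x)$ with $\gamma\in \mathrm{GL}_2(\mathbb Q)$.

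Radchenko and Zagier applied their equations to
$$J(x)=\int_0^1\frac{\log(1+t^x)}{1+t}\,dt=F(2x)-2F(x)+F(x/2)+\frac{\pi^2}{12x}.$$
They reduced $J(\theta)$ to Kronecker limits when $\theta$ is a quadratic unit of even trace [RZ, Theorem 5]. They remarked that there seem to be no similar formulas for odd trace.

### New results

Call a meromorphic germ at $t_0\in\mathbb C$ **tame** if, for some countable $S\subset\mathbb C$, it continues meromorphically along every path that starts at $t_0$ and then avoids $S$. This is Khovanskii's class [Kh]. Tame germs form a differential field $K$. It contains the algebraic functions, their logarithms and polylogarithms, all solutions of linear differential equations with algebraic coefficients, and all functions meromorphic on $\mathbb C$.

Fix $t_0\in\mathbb R$. Let $\mathcal A$ be the set of germs $x$ at $t_0$ of real-analytic algebraic functions such that $x(t_0)$ is positive and irrational and $x'(t_0)\ne0$. Any finitely many nonconstant positive algebraic functions on an interval belong to $\mathcal A$ for all but countably many $t_0$ in it.

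Let $\mathbb C[\mathcal A]$ be the vector space with basis $[x]$, $x\in\mathcal A$. Define a linear map $\Phi_k$ by
$$\Phi_k[x]=\operatorname{sgn}(x')^k\,|x'|^{1-k/2}F_k(x),\qquad\text{so that }\Phi_2[x]=F(x).$$
Let $R_k\subset\mathbb C[\mathcal A]$ be spanned by the following elements, for $x\in\mathcal A$ and $p$ prime:
$$[x]+[1/x],\qquad [x]-[x+1]-\Big[\frac{x}{x+1}\Big],\qquad \sum_{\gamma\in H_p}[\gamma x]-\lambda_k(p)[x].\tag{2}$$

**Theorem 1.**

(a) $\Phi_k(R_k)\subset K$ for every $k\ge2$.

(b) For each $k\ge2$, let $B_k\subset\mathbb C[\mathcal A]$ be linearly independent modulo $R_k$. Then the germs
$$\frac{d^j}{dt^j}\Phi_k(\xi)\qquad(k\ge2,\ \xi\in B_k,\ j\ge0)$$
are algebraically independent over $K$.

Part (a) collects the known equations, and part (b) is new. Together they say that *the ideal of all polynomial relations over $K$ among the $F_k^{(j)}(x)$, $x\in\mathcal A$, is generated by the equations given by (2) and their derivatives*. In particular, $\Phi_k(\xi)$ is tame if and only if $\xi\in R_k$.

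No prime can be omitted from (2); see §2. Positivity of the arguments is also needed. Indeed, for $\operatorname{Im}z>0$ the difference $F(-z)-F(z)$ is $2\pi i\log\eta(z)$ plus elementary terms [RZ, Proposition 1], and $\eta$ satisfies a nonlinear algebraic differential equation.

Call $x,y\in\mathcal A$ *equivalent* if $y=\gamma x$ with $\gamma\in\mathrm{PGL}_2(\mathbb Q)$. The space $R_k$ is the direct sum of its parts supported on single equivalence classes. For each class there is an explicit test.

**Theorem 2.** Let $z\in\mathcal A$, and let $\gamma_i=\left(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\right)$ be nonsingular integer matrices with $\gamma_iz\in\mathcal A$. Then $\sum\nu_i\Phi_k[\gamma_iz]$ is tame if and only if
$$\sum_i\nu_i\,\operatorname{ord}_s(\gamma_i)\,\frac{\gcd(a_iu+b_iv,\ c_iu+d_iv)^k}{|\det\gamma_i|^{k/2}}=0$$
for all $s\in\mathbb P^1(\mathbb Q)$ and all coprime integers $u,v$. Here $\operatorname{ord}_s(\gamma_i)$ is the order at $s$ of the rational function $\gamma_i$.

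Only finitely many $s$ contribute, and only $u,v$ modulo $\operatorname{lcm}_i|\det\gamma_i|$ matter. So the test is finite.

**Corollary.** The functions $F_k^{(j)}(\alpha t)$, for $k\ge2$, $j\ge0$ and real $\alpha>0$, are algebraically independent over the tame germs. In particular, none of $F$, $F_k$, $J$ satisfies an algebraic differential equation with tame coefficients.

For special values, consider formal linear combinations of positive irrational numbers.

* Suppose $\sum\nu_iF(x_i(t))$ is tame, where the $x_i$ are nonconstant positive real-analytic algebraic functions on an open interval $I$. For $t_1\in I$, call $\sum\nu_i[x_i(t_1)]$ a **specialization**. Rational arguments are omitted, since $F$ is evaluated at them in [RZ, Theorem 3].
* A **cycle** is a sum $[\theta_1]+\dots+[\theta_l]$ with $\theta_j\equiv\pm1/\theta_{j+1}\pmod{\mathbb Z}$ for all $j$ modulo $l$.
* A combination is **reducible** if it lies in the span of the specializations and the cycles.

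Up to logarithmic and dilogarithmic terms, Zagier's Kronecker limit formula [Z] has the form $\sum_j(F(\theta_j)-F(\theta_j'))$. Here $\theta_j=b_j-1/\theta_{j+1}$ with $b_j\in\mathbb Z$, and $\theta_j'>0$ is the conjugate of $\theta_j$. This is a difference of two cycles. So any combination that functional equations reduce to Kronecker limits is reducible.

For an irrational $\theta$ in a real quadratic field $E$, define a function on $E^\times$ by
$$\omega_\theta(m\theta+n)=|\theta-\theta'|\gcd(m,n)^2\qquad(m,n\in\mathbb Q),$$
where $\gcd(m,n)$ is the positive generator of $\mathbb Zm+\mathbb Zn$.

**Theorem 3.**

(a) A combination $\sum\nu_i[\theta_i]$ supported in $E$ is reducible if and only if $\sum\nu_i(\omega_{\theta_i}-\omega_{1/\theta_i})=0$.

(b) For any positive irrational $\theta$, the combination $[2\theta]-2[\theta]+[\theta/2]$ is reducible if and only if $\theta$ is a quadratic unit of even trace.

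Thus no further functional equation can extend [RZ, Theorem 5] to another irrational point. This concerns derivability from functional equations. It is not a transcendence statement about individual numbers.

**Method.** We continue a hypothetical relation through the natural boundaries of the functions involved, where they jump by Eisenstein series. Ratner's theorem shows that these jumps are independent of everything that extends across the boundary. A minimal-degree argument, as in Hölder's theorem on $\Gamma$, then finishes the proof. Section 2 uses Manin's modular symbols [M]. The combination of osculating Möbius maps with Ratner's theorem in §4 also occurs in Aslanyan's work on the $j$-function [A]. For the commensurator argument there, compare [BSZ].

## 2. The space of relations

Let $\mathcal L$ be the complex vector space with basis the lattices in $\mathbb Q^2$ modulo $\mathbb Q^\times$. Let $T_p\Lambda$ be the sum of the $p+1$ sublattices of $\Lambda$ of index $p$. Let $\mathfrak m_k$ be the ideal generated by all $T_p-\lambda_k(p)$ in the polynomial ring $\mathbb T=\mathbb C[T_2,T_3,T_5,\dots]$.

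For $\mathbf v\in\mathbb Q^2\setminus0$, let $n_\Lambda(\mathbf v)$ be the least positive rational $n$ with $n\mathbf v\in\Lambda$. Put
$$W_k(\Lambda)(\mathbf v)=\big(\operatorname{covol}(\Lambda)/n_\Lambda(\mathbf v)^2\big)^{k/2}.$$
This is unchanged by scaling $\Lambda$, and we extend it linearly to $\mathcal L$. It is determined by its values on primitive integer vectors. For $r=u/v$ in lowest terms with $v>0$, write $W_k(\Lambda)(r)$ for the value at $(v,-u)$.

**Lemma 4.** $\ker W_k=\mathfrak m_k\mathcal L$.

*Proof.* A primitive vector of $\Lambda$ lies in exactly one sublattice of index $p$. Hence $W_k(T_p\Lambda)=(p^{k/2}+p\cdot p^{-k/2})W_k(\Lambda)$, which gives one inclusion.

Each class has a unique representative $\Lambda\subset\mathbb Z^2$ with cyclic quotient. For primitive $\mathbf v\in\mathbb Z^2$, the number $n_\Lambda(\mathbf v)$ is the order of $\mathbf v$ in that quotient. Let $\mathcal L_N$ be spanned by the representatives of index dividing $N$. Then $W_k$ maps $\mathcal L_N$ to functions on $\mathbb P^1(\mathbb Z/N)$. By the Chinese remainder theorem this map is the tensor product of the maps for the prime powers $p^e\,\|\,N$, and $T_p$ acts only on the factor at $p$. So we may assume $N=p^e$ with $e\ge1$.

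The lattices of $p$-power index form a $(p+1)$-regular tree rooted at $\mathbb Z^2$, with adjacency operator $T_p$. Those of index $p^e$ correspond to the points of $\mathbb P^1(\mathbb Z/p^e)$. Let $\Lambda$ be one of these, and let $\Lambda^-$ be its parent. Then $n_\Lambda(\mathbf v)=p\,n_{\Lambda^-}(\mathbf v)$ unless $\mathbf v\in\Lambda$, in which case both numbers are $1$. Therefore $W_k(\Lambda)-p^{-k/2}W_k(\Lambda^-)$ is a nonzero multiple of the indicator function of the point corresponding to $\Lambda$.

So the map is surjective, and its kernel has dimension $\dim\mathcal L_{p^{e-1}}$. The operator $T_p-\lambda_k(p)$ maps $\mathcal L_{p^{e-1}}$ into this kernel. It is injective, as one sees from the coefficient of a child of a deepest vertex in the support. Hence its image is the whole kernel. ∎

The periodicity modulo $N$ also shows that $W_k(\pi)$, for $\pi\in\mathcal L$, is determined by its values at $r\in\mathbb Q$.

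Fix $z\in\mathcal A$, with equivalence class $\mathcal C$. Let $\Lambda_\gamma$ be the row lattice of $\gamma\in\mathrm{GL}_2(\mathbb Q)$. Define
$$\partial:\mathbb C[\mathcal C]\to\operatorname{Div}^0(\mathbb P^1(\mathbb Q))\otimes\mathcal L,\qquad \partial[\gamma z]=\operatorname{div}(\gamma)\otimes\Lambda_\gamma,$$
and write $\partial\xi=\sum_s(s)\otimes\partial_s\xi$.

**Proposition 5.** An element $\xi\in\mathbb C[\mathcal C]$ lies in $R_k$ if and only if $W_k(\partial_s\xi)=0$ for all $s$.

*Proof.* Call $(m,n)\in\mathbb Q^2$ positive if $mz(t_0)+n>0$. Fix a lattice $\Lambda$. The elements $\gamma z\in\mathcal C$ with $\Lambda_\gamma$ in the class of $\Lambda$ correspond to ordered bases $(e_1,e_2)$ of $\Lambda$ consisting of positive vectors. Since $z(t_0)$ is irrational, these are the oriented edges of the Farey tessellation attached to $\Lambda$, and $\partial$ is the boundary map.

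The first element of (2) is an edge plus its reverse. The second is the boundary of the triangle $\{e_1,e_2,e_1+e_2\}$, and every triangle has this form. The tessellation is connected and simply connected. Hence $\partial$ is surjective, and its kernel is spanned by the elements of these two types.

Put $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $T_p^\infty=\sum_{ad=p,\ 0\le b<d}\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$. By [RZ, Proposition 3], there is an identity of formal sums of matrices modulo $\pm1$,
$$(1-S)\sum_{\delta\in H_p}\delta=T_p^\infty(1-S)+(1-T)Y.$$
Multiply on the right by $\gamma$, and apply $\beta(\delta)=(\text{pole of }\delta)\otimes\Lambda_\delta$. We have $\beta(T\delta)=\beta(\delta)$, $\beta((1-S)\delta)=-\operatorname{div}(\delta)\otimes\Lambda_\delta$, and $\beta(T_p^\infty\delta)=(1\otimes T_p)\beta(\delta)$. This gives
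$$\partial\sum_{\delta\in H_p}[\delta\gamma z]=\operatorname{div}(\gamma)\otimes T_p\Lambda_\gamma.\tag{3}$$
So the images of the elements of the third type span $\operatorname{Div}^0\otimes\mathfrak m_k\mathcal L$. Now apply Lemma 4. ∎

To see that no prime $p$ can be omitted, modify $W_k$ by raising the $p$-part of $\operatorname{covol}(\Lambda)/n_\Lambda^2$ to the power $(k+1)/2$. Composed with $\partial$, the modified map kills every element of (2) except those of the third type at $p$.

*Theorem 1 implies Theorem 2.* Computing $(v,-u)\gamma^{-1}$ gives
$$n_{\Lambda_\gamma}(v,-u)=|\det\gamma|/\gcd(au+bv,cu+dv).$$
So the condition in Theorem 2 is the one in Proposition 5. ∎

*Theorem 1 implies the Corollary.* A relation involves finitely many $\alpha$, and we may move it to a generic $t_0$. The arguments in one class can be written as $nz$ with positive integers $n$. If $\sum\nu_n[nz]\in R_k$, the test at $s=0$, $u=1$ gives $\sum\nu_nn^{-k/2}\gcd(n,v)^k=0$ for all $v$. Now
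$$\gcd(n,v)^k=\sum_{d\mid n,\ d\mid v}d^k\prod_{p\mid d}(1-p^{-k}),$$
so these functions of $v$ are linearly independent by triangularity. Thus all $\nu_n$ vanish, and Theorem 1(b) applies. ∎

## 3. Eisenstein series

Put $f_k=(-1)^kF_k^{(k-1)}/(k-1)!$. Then
$$f_k(Z)=\sum_{m\ge1,\,n\ge0}(mZ+n)^{-k}\quad(k\ge3),\qquad f_2(Z)=\sum_{m\ge1}\Big(\sum_{n\ge0}(mZ+n)^{-2}-\frac1{mZ}\Big).$$
For $Z\notin\mathbb R$, let
$$G_k(Z)=\sum_{m\ge1}\sum_{n\in\mathbb Z}(mZ+n)^{-k},$$
so that $G_k(-Z)=(-1)^kG_k(Z)$. Every lattice class contains a lattice $\Lambda=\mathbb Z(\alpha,\beta)+\mathbb Z(0,1)$ with $\alpha>0$. Put $G_k(\Lambda)(Z)=\alpha^{k/2}G_k(\alpha Z+\beta)$, and extend linearly to $\mathcal L$.

Given finitely many elements $\gamma z$ of a class, we may change $z$ so that **all the matrices $\gamma$ have positive entries**. Indeed, choose rationals $r_1<z(t_0)<r_2$ such that no $\gamma$ has a zero or pole in $[r_1,r_2]$, and replace $z$ by $(z-r_1)/(r_2-z)$. We make this choice in §3 and §5.

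For such $\gamma$, put
$$\Theta_k[\gamma z](Z)=\operatorname{sgn}(\det\gamma)\,|\det\gamma|^{k/2}(cZ+d)^{-k}f_k(\gamma Z),$$
and extend linearly. This function is holomorphic off the closed interval $I_\gamma\subset(-\infty,0)$ with endpoints $-b/a$ and $-d/c$. Bol's identity
$$\frac{d^{k-1}}{dZ^{k-1}}\big((cZ+d)^{k-2}f(\gamma Z)\big)=(\det\gamma)^{k-1}(cZ+d)^{-k}f^{(k-1)}(\gamma Z)$$
gives
$$\frac{d^{k-1}}{dz^{k-1}}\Big(\operatorname{sgn}(z')^k|z'|^{k/2-1}\Phi_k(\xi)\Big)=(-1)^k(k-1)!\,\Theta_k(\xi)(z).\tag{4}$$

For real $\rho$, put
$$\pi_\rho\xi=\sum_{s>\rho}\partial_s\xi,\qquad \Theta_k^\rho(\xi)=\Theta_k(\xi)-G_k(\pi_\rho\xi).$$
Thus $\pi_\rho[\gamma z]$ equals $\operatorname{sgn}(\det\gamma)\Lambda_\gamma$ in the interior of $I_\gamma$, and vanishes outside $I_\gamma$. In particular $\Theta_k^\rho=\Theta_k$ for $\rho>0$.

Let $\equiv$ denote equality up to a rational function. For $k\ge3$, group the terms of the absolutely convergent series by the position $r=u/v$ of their pole. This gives
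$$G_k(\pi)=\zeta(k)\sum_{r\in\mathbb Q}\frac{W_k(\pi)(r)}{(vZ-u)^k},\qquad \Theta_k(\xi)\equiv\zeta(k)\sum_{r\in\mathbb Q}\frac{W_k(\pi_r\xi)(r)}{(vZ-u)^k}.\tag{5}$$
The rational discrepancy comes from the endpoints of the intervals $I_\gamma$.

*Proof of Theorem 1(a).* For $k=2$ this is the known result (1). For $k\ge3$, let $\xi\in R_k$ be supported on one class. By Proposition 5 and (5), $\Theta_k(\xi)$ is rational. Integrating (4) shows that $\Phi_k(\xi)$ is tame. ∎

**Lemma 6.** Let $\rho$ be irrational. From either half-plane, $\Theta_k^\rho(\xi)$ continues meromorphically across $\rho$. On the other half-plane, the continuation differs from $\Theta_k^\rho(\xi)$ by a rational function.

*Proof.* For $k\ge3$, subtract the two series in (5), with $\pi=\pi_\rho\xi$. All terms with $r$ near $\rho$ cancel, and the remaining series converges uniformly near $\rho$.

For $k=2$ we may take $\xi=[\gamma z]$. The case $\rho\notin I_\gamma$ is clear, so let $\rho\in I_\gamma$. The series give
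$$f_2(Y)+f_2(-Y)=G_2(Y)+\zeta(2)Y^{-2}.$$
Up to a scalar, $\gamma=\delta\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$ with $\delta\in\mathrm{GL}_2(\mathbb Z)$ and $\alpha>0$. Since $G_2+\zeta(2)$ is even and quasimodular of weight $2$, on each half-plane we have
$$\gamma'(Z)G_2(\gamma Z)\equiv\operatorname{sgn}(\det\gamma)\,G_2(\Lambda_\gamma)(Z).$$
Hence $\Theta_2^\rho[\gamma z]\equiv-\gamma'(Z)f_2(-\gamma Z)$ on each half-plane. The right side is holomorphic at $\rho$, because $\gamma\rho<0$. ∎

**Lemma 7.** Fix $w$, and let $\pi^{(k)}\in\mathcal L$. Suppose that $\sum_{k+2j=w}\frac{d^j}{dZ^j}G_k(\pi^{(k)})$, summed over $k\ge2$ and $j\ge0$, is constant on one half-plane. Then $W_k(\pi^{(k)})=0$ for every $k$ in the sum.

*Proof.* For $l\ge2$, the Fourier expansion of $S_l(Y)=\sum_{n\in\mathbb Z}(Y+n)^{-l}$ gives $|S_l(Y)|\le C_l|\operatorname{Im}Y|^{-l}$. Also
$$G_k^{(j)}(Z)=(-1)^j(k)_j\sum_{m\ge1}m^jS_{k+j}(mZ),$$
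where $(k)_j$ is the rising factorial. Let $r=u/v$. The quantity $(iy)^{k+j}m^jS_{k+j}(m(r+iy))$ is $O(m^{-k})$, uniformly in $y\neq0$. As $y\to0$, it tends to $m^{-k}$ if $mr\in\mathbb Z$, and to $0$ otherwise.

For $\Lambda=\mathbb Z(\alpha,\beta)+\mathbb Z(0,1)$ we have $v^{-k}W_k(\Lambda)(r)=\alpha^{-k/2}\operatorname{den}(\alpha r+\beta)^{-k}$, where $\operatorname{den}$ denotes the denominator. So dominated convergence gives
$$\lim_{y\to0}(iy)^{k+j}G_k(\pi)^{(j)}(r+iy)=(-1)^j(k)_j\,\zeta(k)\,v^{-k}W_k(\pi)(r).$$
The exponent $k+j=(w+k)/2$ increases with $k$. Hence the conclusion holds for the largest $k$. If this $k$ is at least $3$, its term vanishes identically by (5), and we continue downwards. ∎

The series $G_k$ of odd weight are not modular, so we use an asymptotic notion of weight. Let $\mathfrak H$ be the upper half-plane. For $w\ge1$, let $A_w$ be the space of holomorphic functions $f$ on $\mathfrak H$ with the following property for some $N$:
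$$(c\tau+d)^{-w}f(\gamma\tau)\longrightarrow f(\tau)\quad\text{locally uniformly}\tag{6}$$
along every sequence of matrices $\gamma\in\Gamma(N)$ whose bottom rows satisfy $c>0$ and $d/c\to+\infty$. Put $A_0=\mathbb C$. The external direct sum $A=\bigoplus_wA_w$ is a graded algebra.

**Lemma 8.** For $\pi\in\mathcal L$, $j\ge0$ and $\varepsilon=\pm1$, the function $\tau\mapsto G_k(\pi)^{(j)}(\varepsilon\tau)$ is a constant plus an element of $A_{k+2j}$.

*Proof.* We first show that $E_k=G_k+(-1)^k\zeta(k)$ satisfies (6) with $w=k$ and $N=1$. For $k=2$, the left side of (6) is $E_2(\tau)-\pi ic/(c\tau+d)$, which tends to $E_2(\tau)$.

For $k\ge3$, $E_k$ is the sum of $(m\tau+n)^{-k}$ over the set $\Omega$ of integer pairs with $m>0$, or with $m=0$ and $n<0$. The left side of (6) is the same sum over $\Omega\gamma$. The first coordinate of $(m,n)\gamma^{-1}$ is $dm-cn$. So a fixed nonzero pair eventually lies in $\Omega\gamma$ if it lies in $\Omega$, and eventually lies outside $\Omega\gamma$ otherwise. Dominated convergence gives (6).

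Next, conjugation by $\left(\begin{smallmatrix}\alpha&\beta\\0&1\end{smallmatrix}\right)$ sends $\Gamma(N)$ into $\mathrm{SL}_2(\mathbb Z)$ for suitable $N$. It replaces the bottom row $(c,d)$ by $(c/\alpha,\,d-c\beta/\alpha)$. Hence $E_k(\alpha\tau+\beta)\in A_k$ for rational $\alpha>0$ and $\beta$.

Differentiating (6) and using $c/(c\tau+d)\to0$ shows that $d/d\tau$ maps $A_w$ to $A_{w+2}$. The case $\varepsilon=-1$ follows from the parity of $G_k$. ∎

## 4. Independence at a boundary point

Put $G=\mathrm{SL}_2(\mathbb R)$, $\Gamma=\Gamma(N)$ and $U_\sigma=\left(\begin{smallmatrix}1&\sigma\\0&1\end{smallmatrix}\right)$. We use the following form of Ratner's theorem [R].

> Let $V_\sigma$ be a unipotent one-parameter subgroup of $G^n$. There is a closed connected subgroup $H$ containing it such that $H\cap\Gamma^n$ is a lattice in $H$, and the trajectory $\Gamma^nV_\sigma$, $\sigma\ge0$, is equidistributed for the $H$-invariant probability measure on $\Gamma^n\backslash\Gamma^nH$.

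**Lemma 9.** Let $g_1,\dots,g_n\in G$. Suppose the points $g_\mu\infty$ are transcendental real numbers, pairwise inequivalent under $\mathrm{PGL}_2(\mathbb Q)$. Then $\{(\Gamma g_\mu U_\sigma)_\mu:\sigma\ge\sigma_0\}$ is dense in $(\Gamma\backslash G)^n$ for every $\sigma_0$.

*Proof.* Take $V_\sigma=(g_\mu U_\sigma g_\mu^{-1})_\mu$. It suffices to show that $H=G^n$.

Suppose the projection of $H$ to the $\mu$-th factor is proper. It is connected and contains $g_\mu U_\sigma g_\mu^{-1}$, so it fixes $g_\mu\infty$. It therefore meets $\Gamma$ within $\{\pm1\}$. Pushing forward the invariant measure shows that the projection has finite Haar measure. This is impossible, since it is not compact. So $H$ surjects onto each factor.

If $H\ne G^n$, apply Goursat's lemma for the simple Lie algebra $\mathfrak{sl}_2(\mathbb R)$. It gives two factors $\mu\ne\mu'$ in which the image of $H$ is $\{(h,mhm^{-1}):h\in G\}$, for some $m\in\mathrm{GL}_2(\mathbb R)$. Since $H$ contains $V_\sigma$, we have $mg_\mu\infty=g_{\mu'}\infty$.

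Pushing forward the measure again, $\Gamma\cap m^{-1}\Gamma m$ has finite covolume, and hence finite index in $\Gamma$. It therefore spans $M_2(\mathbb Q)$, so conjugation by $m$ preserves $M_2(\mathbb Q)$. By Skolem–Noether, $m\in\mathbb R^\times\mathrm{GL}_2(\mathbb Q)$. This contradicts the hypothesis. ∎

Let $M$ be the field of all meromorphic germs at $u=0$.

**Proposition 10.** Let $\varphi_1,\dots,\varphi_n$ be holomorphic near $0$ and real on the real axis, with $\varphi_\mu'(0)>0$. Suppose they are pairwise inequivalent under $\mathrm{PGL}_2(\mathbb Q)$. Then the algebra homomorphism
$$\phi\otimes h_1\otimes\dots\otimes h_n\longmapsto \phi(u)\prod_\mu h_\mu(\varphi_\mu(u)),$$
from $M\otimes A^{\otimes n}$ to germs of meromorphic functions on upper half-discs at $0$, is injective.

*Proof.* Fix a homogeneous basis of $A$. A nonzero element of the kernel gives a finite relation
$$\sum_l\phi_l(u)\prod_\mu h_{l\mu}(\varphi_\mu(u))=0.\tag{7}$$
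Here the $\phi_l$ are nonzero, and the tuples $(h_{l\mu})_\mu$ are distinct tuples of basis elements, of weights $w_{l\mu}$. Choose one $N$ for which (6) holds for all of them.

Avoiding a countable set, choose a small real $u_0$ such that every $\phi_l(u_0)$ is finite and nonzero, and the numbers $\varphi_\mu(u_0)$ are transcendental and pairwise inequivalent. Approximating $\varphi_\mu$ to second order at $u_0$ by a Möbius map gives $g_\mu\in G$ with
$$\varphi_\mu(u_0-1/\tau)=g_\mu\tau+O(|\tau|^{-3})\qquad(\tau\to\infty).$$
Then $g_\mu\infty=\varphi_\mu(u_0)$. We may assume the bottom row $(\kappa_\mu,\delta_\mu)$ of $g_\mu$ has $\kappa_\mu>0$.

Put $u(\sigma)=u_0-1/(\sigma+i)$. Since $\operatorname{Im}g_\mu(\sigma+i)\asymp\sigma^{-2}$, the hyperbolic distance between $\varphi_\mu(u(\sigma))$ and $g_\mu U_\sigma i$ tends to $0$ as $\sigma\to\infty$.

Take arbitrary points $\tau_\mu\in\mathfrak H$, with imaginary parts $y_\mu$. Let $b_\mu\in G$ be the upper triangular matrix with diagonal $(y_\mu^{-1/2},y_\mu^{1/2})$ and $b_\mu\tau_\mu=i$. By Lemma 9, there are a sequence $\sigma\to+\infty$ and matrices $\tilde b_\mu\to b_\mu$ such that
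$$\gamma_\mu=g_\mu U_\sigma\tilde b_\mu\in\Gamma\qquad\text{for all }\mu.$$
We may require each $\tilde b_\mu$ to have positive lower left entry, since such matrices form an open set with $b_\mu$ in its closure.

The bottom row of $\gamma_\mu$ is $(c,d)=(\kappa_\mu,\kappa_\mu\sigma+\delta_\mu)\tilde b_\mu$. So eventually $c>0$, while $c=o(\sigma)$ and $d\sim\kappa_\mu y_\mu^{1/2}\sigma$. Moreover $\gamma_\mu^{-1}\varphi_\mu(u(\sigma))\to\tau_\mu$. By (6),
$$\sigma^{-w_{l\mu}}h_{l\mu}(\varphi_\mu(u(\sigma)))\longrightarrow(\kappa_\mu y_\mu^{1/2})^{w_{l\mu}}h_{l\mu}(\tau_\mu).$$

Let $w$ be the largest of the total weights $\sum_\mu w_{l\mu}$. Divide (7) by $\sigma^w$ and pass to the limit. We obtain
$$\sum_{l\text{ of total weight }w}\phi_l(u_0)\prod_\mu(\kappa_\mu y_\mu^{1/2})^{w_{l\mu}}h_{l\mu}(\tau_\mu)=0\qquad\text{on }\mathfrak H^n.$$
As $h$ runs through the basis of $A$, the functions $(\operatorname{Im}\tau)^{\operatorname{wt}(h)/2}h(\tau)$ are linearly independent. To see this, treat $\tau$ and $\bar\tau$ as independent variables, which separates the weights. Their products in separate variables are then also linearly independent. This contradicts $\phi_l(u_0)\ne0$. ∎

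## 5. Proof of Theorem 1(b)

### Reduction

By part (a) and linear changes of variables, we may assume that each $B_k$ consists of single symbols $[x]$. We need only consider finitely many pairs $(k,[x])$. Choose representatives $z_1,\dots,z_n$ of the classes involved as in §3.

By (4), each $\Theta_k[x](z_\mu)$ lies in the differential field generated over $K$ by $\Phi_k[x]$. Comparing differential transcendence degrees, it suffices to prove that the $\Theta_k[x](z_\mu)$ and their derivatives are algebraically independent over $K$. We may take these derivatives with respect to $z_\mu$, since $z_\mu'\in K^\times$.

So consider indices $i=1,\dots,m$, each with a class $\mu_i$, a weight $k_i$, an order $j_i\ge0$, and a symbol $\xi_i=[\gamma_iz_{\mu_i}]$. The hypothesis is:

$(\ast)$ For each $(\mu,k,j)$, the $\xi_i$ with $(\mu_i,k_i,j_i)=(\mu,k,j)$ are linearly independent modulo $R_k$.

Let $X$ be the compact Riemann surface of $\mathbb C(t,z_1,\dots,z_n)$, and put $\Sigma=\bigcup_\mu z_\mu^{-1}(\mathbb P^1(\mathbb R))$. A **state** consists of a point of $X\setminus\Sigma$ at which $t$ is finite and unramified, together with irrational real numbers $\rho_1,\dots,\rho_n$. At that point it determines the germs
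$$g_i=\Theta_{k_i}^{\rho_{\mu_i}}(\xi_i)^{(j_i)}(z_{\mu_i}),\qquad \mathbf g=(g_1,\dots,g_m).$$

We prove that in every state the $g_i$ are algebraically independent over the tame germs. This suffices: a relation at $t_0$ persists at a generic nearby nonreal point, and there we take $\rho_\mu=z_\mu(t_0)>0$.

Suppose the assertion fails. Among all states and all nonzero polynomial relations $Q(\mathbf g)=0$ with tame coefficients, choose one of least total degree $d$. Then $d\ge1$, so
$$V=\{\mathbf v\in\mathbb C^m:\nabla_{\mathbf v}Q=0\}$$
is a proper subspace. Here $\nabla_{\mathbf v}$ is the directional derivative in the variables of $Q$. Choose a nonzero linear form $\ell=(\ell_1,\dots,\ell_m)$ vanishing on $V$. Neither $d$ nor $V$ changes if we continue the coefficients of $Q$ analytically or translate its variables.

Put
$$\eta_{\mu kj}=\sum_{(\mu_i,k_i,j_i)=(\mu,k,j)}\ell_i\xi_i.$$
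We shall show that every $\eta_{\mu kj}$ lies in $R_k$, contradicting $(\ast)$.

### Paths

Call a point of $X$ *bad* in any of the following cases:

* it is a pole or critical point of $t$ or of some $z_\mu$;
* some $z_\mu$ takes a rational value there;
* it lies over the exceptional set of a coefficient of $Q$;
* it is an isolated intersection point of two of the curves $\operatorname{Im}z_\mu=0$.

There are countably many bad points. Near any other point of $\Sigma$, the curves $\operatorname{Im}z_\mu=0$ through that point are smooth and coincide.

Consider paths from the chosen state that avoid the bad points after their start, and meet $\Sigma$ finitely often and transversally. By general position, such a path can be made to cross $\Sigma$ at any prescribed point that is not bad. We carry the state and the relation along the path. Between crossings we keep the $\rho_\mu$ fixed and continue analytically.

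### One crossing

Let $B$ be the set of $\mu$ for which $z_\mu$ is real at the crossing. For $\mu\in B$, let $\rho_\mu^*$ be that real value. For $\mu\notin B$, put $\rho_\mu^*=\rho_\mu$. These numbers define the outgoing state, with germs $\mathbf g^*$.

Choose a local coordinate $u$ at the crossing in which $\Sigma$ is the real axis and the incoming side is $\operatorname{Im}u>0$. For $\mu\in B$, choose $\varepsilon_\mu=\pm1$ so that $\varphi_\mu=\varepsilon_\mu z_\mu$ has positive derivative at $0$. These germs satisfy the hypotheses of Proposition 10, because an equivalence between two of them would hold on all of $X$.

We have $\Theta_k^\rho(\xi)=\Theta_k^{\rho^*}(\xi)+G_k(\pi_{\rho^*}\xi-\pi_\rho\xi)$. By Lemmas 6 and 8, on the incoming side
$$g_i=\tilde g_i+h_i(\varphi_{\mu_i}),\qquad \tilde g_i\in M,\quad h_i\in A_{k_i+2j_i},$$
where, for $\mu=\mu_i\in B$,
$$h_i(\tau)=G_{k_i}\big(\pi_{\rho_\mu^*}\xi_i-\pi_{\rho_\mu}\xi_i\big)^{(j_i)}(\varepsilon_\mu\tau)+\text{constant}.\tag{8}$$
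For $\mu_i\notin B$, take $\tilde g_i=g_i$ and $h_i=0$. On the outgoing side, $\tilde g_i-g_i^*$ is a rational function of $z_{\mu_i}$.

Regard $h_i$ as an element of $A^{\otimes B}$, placed in the factor $\mu_i$. Grade this algebra by total weight. Choose a homogeneous basis $e_1,\dots,e_q$ of the span of the $h_i$. All the $e_l$ have positive weight. Write $(h_1,\dots,h_m)=\sum_le_l\mathbf v_l$ with $\mathbf v_l\in\mathbb C^m$. By Proposition 10,
$$Q\Big(\tilde{\mathbf g}+\sum_le_l\mathbf v_l\Big)=0\qquad\text{in }M\otimes A^{\otimes B}.\tag{9}$$

The part of weight zero is $Q(\tilde{\mathbf g})=0$. So a translate of $Q$ by meromorphic functions on $X$ is a relation in the outgoing state. This is the relation we carry forward.

We claim that every $\mathbf v_l$ lies in $V$. The terms with $\mathbf v_l\in V$ may be deleted from (9), since $Q$ is invariant under translation in those directions. Suppose some terms remain, and let $w$ be their least weight. The part of (9) of weight $w$ is
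$$\sum_l(\nabla_{\mathbf v_l}Q)(\tilde{\mathbf g})\,e_l=0,$$
summed over the remaining $l$ of weight $w$. Hence $(\nabla_{\mathbf v_l}Q)(\tilde{\mathbf g})=0$ for these $l$. After translation, this is a nonzero relation of degree less than $d$ in the outgoing state. That contradicts minimality and proves the claim.

It follows that $\sum_i\ell_ih_i=0$ in $A^{\otimes B}$. Separate this identity by tensor factor and by weight, and apply (8) and Lemma 7. We get
$$W_k(\pi_{\rho_\mu^*}\eta_{\mu kj})=W_k(\pi_{\rho_\mu}\eta_{\mu kj})\tag{10}$$
for all $\mu\in B$ and all $k,j$. For $\mu\notin B$, (10) is trivial.

### Conclusion

Fix $\mu,k,j$. The map $z_\mu:X\to\mathbb P^1(\mathbb C)$ is surjective. So for all but countably many real $\rho$, some path as above crosses $\Sigma$ at a point where $z_\mu=\rho$. Apply (10) at each crossing up to that one. It shows that $W_k(\pi_\rho\eta_{\mu kj})$ equals its value in the initial state.

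This step function of $\rho$ therefore has no jumps. That is, $W_k(\partial_s\eta_{\mu kj})=0$ for all $s\in\mathbb Q$. Also $\partial_\infty\eta_{\mu kj}=0$, since the matrices have positive entries. By Proposition 5, $\eta_{\mu kj}\in R_k$. Now $(\ast)$ gives $\ell=0$, a contradiction. ∎

## 6. Proof of Theorem 3

Let $\mathcal L_{\mathbb R}$ be the vector space with basis the free subgroups of rank two in $\mathbb R$, modulo $\mathbb Q^\times$. It is a direct sum of $\mathbb T$-modules $\mathcal L_P\cong\mathcal L$, one for each two-dimensional $\mathbb Q$-subspace $P\subset\mathbb R$. Write $\mathfrak m=\mathfrak m_2$ and $\Lambda_\theta=\mathbb Z+\mathbb Z\theta$, and put
$$D[\theta]=\Lambda_\theta-\Lambda_{1/\theta}.$$

**Step 1. If $\xi$ is reducible, then $D\xi\in\mathfrak m\mathcal L_{\mathbb R}$.**

The condition $\theta_j\equiv\pm1/\theta_{j+1}\pmod{\mathbb Z}$ says exactly that $\Lambda_{\theta_j}=\Lambda_{1/\theta_{j+1}}$. So $D$ kills cycles.

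By Theorem 1, applied at a generic point of $I$, every functional equation splits into elements $\eta=\sum\nu_\gamma[\gamma z]$ of $R_2$, one for each class. Take $z$ to be one of the arguments, and put $\theta=z(t_1)$. If $\theta$ is rational, so are all the $\gamma\theta$, and the class contributes nothing.

Otherwise define
$$\iota_\infty\Lambda=\{m\theta+n:(m,n)\in\Lambda\},\qquad \iota_s\Lambda=(\theta-s)^{-1}\iota_\infty\Lambda\quad(s\in\mathbb Q).$$
These maps commute with $\mathbb T$. Since $\Lambda_{\gamma\theta}=(c\theta+d)^{-1}\iota_\infty\Lambda_\gamma$, we have
$$D\sum\nu_\gamma[\gamma\theta]=-\sum_s\iota_s(\partial_s\eta).\tag{11}$$
This lies in $\mathfrak m\mathcal L_{\mathbb R}$ by Proposition 5 and Lemma 4.

**Step 2. The $\mathbb T$-module $\mathcal N$ with basis the lattices in $E$ modulo $E^\times$ is free.**

Let $\mathcal O_f$ be the order of conductor $f$ in $E$. Then $\mathcal N=\bigoplus_f\mathbb C[\operatorname{Pic}\mathcal O_f]$. In terms of finite ideles,
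$$\operatorname{Pic}\mathcal O_f=\widehat E^\times/E^\times\widehat{\mathcal O}_f^\times,\qquad \widehat{\mathcal O}_f^\times\widehat{\mathcal O}_g^\times=\widehat{\mathcal O}_{\gcd(f,g)}^\times.$$
So each ring class character $\chi$ has a conductor $f_\chi$, and it factors through $\operatorname{Pic}\mathcal O_f$ exactly when $f_\chi\mid f$. The elements
$$e_{\chi,f}=\sum_{\Lambda\in\operatorname{Pic}\mathcal O_f}\chi(\Lambda)\Lambda\qquad(f_\chi\mid f)$$
form a $\mathbb C$-basis of $\mathcal N$.

If $\Lambda$ has conductor $f$, its sublattices of index $p$ have conductor dividing $pf$. Those of conductor $pf$ are the invertible $\mathcal O_{pf}$-modules $\Lambda'$ with $\Lambda'\mathcal O_f=\Lambda$. They form one orbit under $\widehat{\mathcal O}_f^\times$. So they cover each class above $\Lambda$ in $\operatorname{Pic}\mathcal O_{pf}$ exactly $[\mathcal O_f^\times:\mathcal O_{pf}^\times]$ times. Therefore
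$$T_pe_{\chi,f}=[\mathcal O_f^\times:\mathcal O_{pf}^\times]\,e_{\chi,pf}+(\text{terms of conductor less than }pf).$$
By triangularity, the $e_{\chi,f_\chi}$ form a $\mathbb T$-basis of $\mathcal N$.

**Step 3. Proof of (a).**

With the area form $|xy'-x'y|$ on $E$, we have $W_2(\Lambda_\theta)=\omega_\theta$. By Lemma 4, the condition in (a) says that $D\xi\in\mathfrak m\mathcal L_E$. It is necessary by Step 1.

For sufficiency, restrict $D$ to combinations supported in $E$. It is then the boundary map of a directed graph with an edge from $\Lambda_{1/\theta}$ to $\Lambda_\theta$ for each positive irrational $\theta\in E$. The vertices $u^{-1}\Lambda$ and $v^{-1}\Lambda$ are adjacent whenever $u,v$ is a basis of $\Lambda$. Since the Farey graph is connected, the components of our graph are the $E^\times$-classes. This gives an exact sequence of $\mathbb T$-modules
$$0\to\operatorname{im}D\to\mathcal L_E\to\mathcal N\to0.$$
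It splits by Step 2, so $\operatorname{im}D\cap\mathfrak m\mathcal L_E=\mathfrak m\operatorname{im}D$.

By (3) and (11), $D$ maps the specialization at $\theta$ of the Hecke equation for $p$ to $(T_p-p-1)D[\theta]$. After subtracting such specializations, we may therefore assume $D\xi=0$.

Every edge $\theta$ has a reverse edge $1/\theta$, so $\ker D$ is spanned by directed closed paths. Every lattice $\Lambda_\theta$ meets $\mathbb Q$ in $\mathbb Z$, so two of them that agree modulo $\mathbb Q^\times$ are equal. Hence directed closed paths are cycles, and $\xi$ is reducible.

**Step 4. Proof of (b).**

Put $e=\Lambda_{2\theta}-2\Lambda_\theta+\Lambda_{\theta/2}$ and $P=\mathbb Q+\mathbb Q\theta$. Then
$$D\big([2\theta]-2[\theta]+[\theta/2]\big)=e-\theta^{-1}e.$$
Normalize $\operatorname{covol}\Lambda_\theta=1$, and let $\omega=W_2(e)$. For coprime integers $m,n$,
$$\omega(m\theta+n)=\frac{\gcd(m,2n)^2+\gcd(2m,n)^2}{2}-2=\begin{cases}1/2,&mn\text{ even},\\-1,&mn\text{ odd}.\end{cases}$$
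In particular, $e\notin\mathfrak m\mathcal L_P$.

Suppose the combination is reducible. By Step 1, $e$ and $\theta^{-1}e$ must lie in the same summand $\mathcal L_P$. So $\theta P=P$, and $\theta$ is quadratic. Step 1 and Lemma 4 then give
$$\omega(\theta v)=|N\theta|\,\omega(v)\qquad(v\in P\setminus0).$$
Taking $v=1$ gives $|N\theta|=1$. Taking $v=\theta$ then gives $\omega(\theta^2)=1/2$.

Write $\operatorname{Tr}\theta=a/b$ in lowest terms with $b>0$. Then $\theta^2=(a\theta\pm b)/b$. So $\omega(\theta^2)$ equals $1/(2b^2)$ if $ab$ is even, and $-1/b^2$ otherwise. Hence $b=1$ and $a$ is even.

Conversely, a unit of even trace satisfies $\theta=2n\pm1/\theta$ with $n\in\mathbb Z$. Then $[\theta]$ and $[2\theta]+[\theta/2]$ are both cycles. ∎
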